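\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,tikz-cd,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Cst}{\mathrm C^*}
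\newcommand{\Cont}{\mathrm C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Boot}{\mathfrak B}
\newcommand{\Kring}{\mathfrak K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{\hat\Lambda}

\begin{document}

\title[Strings, bands and group actions]{Strings, bands and finite group actions on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to cocycle conjugacy, all outer actions of a cyclic group of prime order on stable Kirchberg algebras with finitely generated K-theory that belong to the equivariant bootstrap class. The invariant is a list of string and band modules, glued to modules over Dedekind rings by \(p\)-adic functionals. For Cuntz algebras, this solves the extension problem left open in Meyer's classification. We extend the result to cyclic groups of square-free order. For an arbitrary finite group, we show that the number of actions with finite K-theory of bounded size grows polynomially if and only if the order of the group is square-free. We also give a non-nuclear action outside the equivariant bootstrap class whose underlying algebra and crossed product are both in the ordinary one.
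\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Kirchberg and Phillips~\cite{Ph}, a stable Kirchberg algebra in the bootstrap class is determined by its K-theory. If the K-theory is finitely generated, the structure theorem for Abelian groups turns this into a list of all such algebras. This article gives the analogous list for actions of cyclic groups of prime order. It also determines the finite groups for which a list of this kind can be expected.

The analytic part of the problem is solved. Let \(G\) be a finite group. Gabe and Szab\'o \cite[Theorem~A]{GS} proved that pointwise outer actions of \(G\) on stable Kirchberg algebras are cocycle conjugate if and only if they are \(\KK^G\)-equivalent. The equivariant bootstrap class \(\Boot^G\) consists of the actions that are \(\KK^G\)-equivalent to an action on a separable \(\Cst\)-algebra of Type~I. Each of its objects is represented by an outer action on a stable Kirchberg algebra \cite[Theorem~2.1]{M}. So each statement below about \(\KK^G\)-equivalence in \(\Boot^G\) is also a statement about cocycle conjugacy of such actions.

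For some groups, the topological part has been translated into algebra. For \(G=\Z/p\), K\"ohler~\cite{Ko} identified the objects of \(\Boot^G\), up to equivalence, with the countable ``exact'' modules over a certain ring. Meyer and Nadareishvili extended this to cyclic groups of square-free order~\cite{MN2}. They also treated all finite groups after inverting the group order~\cite{MN1}. When the group order is not invertible, it remains to find out what the exact modules are.

The closest earlier result on this question is the main theorem of Meyer \cite[Theorem~9.1]{M}. It concerns \(G=\Z/p\) and assumes that \(\K_*(A)\) is a cyclic group. It says that K\"ohler's module is then an extension of a uniquely \(p\)-divisible module by a member of one of ten families. The extension need not split, and the possible extensions are not classified. We know of no classification that covers general finitely generated K-theory.

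Our main result, Theorem~\ref{the:main}, classifies all \(A\in\Boot^{\Z/p}\) for which \(\K_*(A;\Z/p)\) is finite. This includes all actions on algebras with finitely generated K-theory, with no restriction on the crossed product. The invariant has three parts. The first is a finite list of \emph{strings} and \emph{bands}. These are given by sequences of positive integers, together with a polynomial over \(\F_p\) in the case of a band. The second part consists of six modules over \(\Z[1/p]\) or \(\Z[\vartheta,1/p]\), where \(\vartheta\) is a primitive \(p\)th root of unity. The third part is a \(p\)-adic functional on one of these modules for each end of each string. All such data occur. The functionals are unique up to an explicit group of matrices that are block triangular modulo a prime.

In two cases we can eliminate this matrix group. If \(\K_*(A)\) and \(\K_*(A\rtimes G)\) are both finitely generated, then the complete invariants are the strings and bands, the torsion prime to \(p\), at most four ideal classes of \(\Z[\vartheta]\), and at most one element of \(\F_p^\times/\{\pm1\}\) (Theorem~\ref{the:fg}). For stabilised Cuntz algebras we get a list without repetitions (Theorem~\ref{the:Cuntz}). For instance, if \(p\) is odd, then the actions on the stabilisation of \(\mathcal O_\infty\) correspond to two arbitrary countable \(\Z[\vartheta,1/p]\)-modules \(Y_0,Y_1\) together with a homomorphism \(Y_0\to\Q_p(\vartheta)\), taken up to a non-zero scalar.

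It is natural to ask for such a classification for every finite group. We show that the dividing line is whether \(|G|\) is square-free. The main theorem extends to cyclic groups of square-free order (Theorem~\ref{the:cyclic}). For any \(G\), let \(a_G(n)\) count the objects of \(\Boot^G\) with \(\prod_{H\subseteq G}|\K_*(A\rtimes H)|\le n\). Then \(a_G(n)\) is bounded by a polynomial if \(|G|\) is square-free, and otherwise it is at least \(n^{c\log n}\) for large~\(n\) (Theorem~\ref{the:growth}). The lower bound comes from the equivalence problem for triples of matrices, which is the standard wild problem. For non-cyclic groups of square-free order, we classify only the objects for which all these K-groups are finite (Proposition~\ref{pro:Green}).

The last section concerns the assumption \(A\in\Boot^G\). It is asked in \cite{M,MN1} whether this follows if \(A\) and its crossed products are in the ordinary bootstrap class. We show that the answer is no, using a method of Skandalis~\cite{Sk}. Our example is not nuclear, and the nuclear case remains open.

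Our algebraic methods come from representation theory. Strings and bands go back to Gelfand and Ponomarev~\cite{GP}, and we quote their classification from Butler and Ringel~\cite{BR}. The passage from an order to filtered vector spaces follows Burban and Drozd~\cite{BD}. The term ``net'' is borrowed from~\cite{HKK}, and morphisms are computed as in~\cite{CB}. Once the shape of K\"ohler's ring is recognised, Theorem~\ref{the:strings} can also be deduced from the work of Bennett-Tennenhaus~\cite{BT}. We give a direct proof because we must control automorphisms as well. Our results resemble the classification of \(\Z[G]\)-modules by Reiner~\cite{R} and Levy~\cite{L}. For related questions in stable homotopy theory, see \cite{Tr,GM}.

\section{K\"ohler's ring as an order}
\label{sec:ring}

Let \(p\) be a prime and \(\Phi(t)=1+t+\dotsb+t^{p-1}\). Let \(D_p\) be the mapping cone of the unital map \(\C\to\Cont(\Z/p)\). K\"ohler's ring \(\Kring_p\) is the opposite of the \(\Z/2\)-graded endomorphism ring of \(\C\oplus\Cont(\Z/p)\oplus D_p\) in \(\KK^{\Z/p}\). By \cite[\S5.1]{M}, it is free Abelian of rank \(8p-4\), and its graded modules have the following description. They consist of graded groups \(M_0,M_1,M_2\) and maps \(\alpha_{jk}\colon M_k\to M_j\) for \(j\ne k\), of which only \(\alpha_{12}\) and \(\alpha_{21}\) are odd. The relations are \(\alpha_{jk}\alpha_{km}=0\) for distinct \(j,k,m\), and
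\begin{gather*}
\alpha_{01}\alpha_{10}=\Phi(1-\alpha_{02}\alpha_{20}),\qquad
\alpha_{10}\alpha_{01}=\Phi(1-\alpha_{12}\alpha_{21}),\\
p=\Phi(1-\alpha_{20}\alpha_{02})+\Phi(1-\alpha_{21}\alpha_{12})\quad\text{on }M_2.
\end{gather*}
A module is \emph{exact} if the two periodic complexes formed by \(\alpha_{01},\alpha_{20},\alpha_{12}\) and by \(\alpha_{10},\alpha_{21},\alpha_{02}\) are exact.

Let \(G\) be cyclic of square-free order \(n\). Let \(B_G\) be the direct sum of all tensor products with one factor \(\C\), \(\Cont(\Z/p)\) or \(D_p\) for each \(p\mid n\). Then \(F(A)=\KK^G_*(B_G,A)\) is a graded module over \(\Kring_G\cong\bigotimes_{p\mid n}\Kring_p\). Such a module is called exact if it is exact over each factor.

\begin{theorem}[\cite{Ko,MN2}]
\label{the:UCT}
The modules \(F(A)\) with \(A\in\Boot^G\) are precisely the countable exact modules. For \(A,A'\in\Boot^G\), there is a natural short exact sequence
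\[
\Ext^1_{\Kring_G}(F(\Sigma A),F(A'))\rightarrowtail\KK^G_0(A,A')\twoheadrightarrow\Hom_{\Kring_G}(F(A),F(A')),
\]
and every lift of a module isomorphism is a \(\KK^G\)-equivalence.
\end{theorem}

From now on, \(G=\Z/p\), except in Section~\ref{sec:groups}. We remove the grading by writing a module as a hexagon. The \emph{vertices} are the elements of \(\Z/6\), and the \emph{edge} \(e\in\Z/6\) joins \(e\) and \(e+1\). For \(F(A)\), the hexagon is
\[
\begin{tikzcd}
\K_0(A)\ar[r,leftrightarrow,"0"]&\K_0(A\rtimes G)\ar[r,leftrightarrow,"1"]&\KK^G_0(D_p,A)\ar[d,leftrightarrow,"2"]\\
\KK^G_1(D_p,A)\ar[u,leftrightarrow,"5"]&\K_1(A\rtimes G)\ar[l,leftrightarrow,"4"]&\K_1(A).\ar[l,leftrightarrow,"3"]
\end{tikzcd}
\]
The labels are the edges. So \(\K_0(A)\) and \(\K_1(A)\) sit at the vertices \(0\) and \(3\).

Let \((R_e,\pi_e)=(\Z,p)\) for \(e=0,3\), and let \((R_e,\pi_e)=(\Z[\vartheta],1-\vartheta)\) for the other edges. In both cases, \(R_e/\pi_e=\F_p\), and \(p\) is a unit times a power of \(\pi_e\). Define
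\[
\Omega_e=\begin{pmatrix}R_e&\pi_eR_e\\R_e&R_e\end{pmatrix},\qquad
\varpi_e=\begin{pmatrix}0&\pi_e\\1&0\end{pmatrix},
\]
with rows and columns indexed by the vertices \(e,e+1\). Then \(\varpi_e^2=\pi_e\). An \(\Omega_e\)-module is the same as an \(R_e[\varpi_e]\)-module that is graded by the two vertices, with \(\varpi_e\) odd.

Each vertex indexes two diagonal entries in \(\prod_e\Omega_e\). Let \(\Lambda\subseteq\prod_e\Omega_e\) be the subring where, at every vertex, these two entries have the same residue in \(\F_p\). It contains an idempotent \(1_i\) for each vertex and the ideal \(J=\bigoplus_e\varpi_e\Omega_e\), and \(\Lambda/J=\F_p^6\). For a \(\Lambda\)-module \(M\), we write \(M(i)=1_iM\). The elements \(a_e=\varpi_e1_e\) and \(b_e=1_e\varpi_e\) give the \emph{forward} map \(M(e)\to M(e+1)\) and the \emph{backward} map \(M(e+1)\to M(e)\).

\begin{lemma}
\label{lem:hexagon}
Graded \(\Kring_p\)-modules are the same as \(\Lambda\)-modules. The forward maps are \(\alpha_{01},\alpha_{20},\alpha_{12}\), and the backward maps are \(\alpha_{10},\alpha_{02},\alpha_{21}\).
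\end{lemma}

\begin{proof}
Graded \(\Kring_p\)-modules are the modules over a ring with six vertex idempotents and twelve arrows, which is free Abelian of rank \(2(8p-4)\). Its relations hold for the elements \(a_e,b_e\) because \(\Phi(1)=p\) and \(\Phi(\vartheta)=0\). The resulting homomorphism to \(\Lambda\) is surjective because \(R_e=\Z[\pi_e]\). It is injective because \(\Lambda\) has rank \(4(2+4(p-1))=16p-8\).
\end{proof}

Inverting \(p\) gives \(\Lambda[1/p]=\prod_e\mathbb M_2(R_e[1/p])\). So a \(\Lambda[1/p]\)-module \(W\) is equivalent to six modules \(W_e=\pi_eW(e)\) over the rings \(R_e[1/p]\), and it is always exact (compare \cite[Theorem~7.2]{M}). The ring \(\Lambda\) has an anti-involution that fixes all \(1_i\) and \(\varpi_e\). We use it to view duals of left modules as left modules. It exchanges forward and backward maps.

\section{Exact modules over the \texorpdfstring{\(p\)}{p}-adic completion}
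\label{sec:strings}

This section lists the finitely generated exact modules over the completion of \(\Lambda\). Let \(O\) be the ring of integers in a finite unramified extension of \(\Q_p\), with residue field \(\kappa\). Before Section~\ref{sec:groups}, only \(O=\Z_p\) is needed. A hat denotes the tensor product with \(O\). Then \(\hat R_e\) is a complete discrete valuation ring with uniformiser \(\pi_e\) and residue field \(\kappa\). Let \(Q_e\) be its field of fractions. The Jacobson radical of \(\hL\) is \(\hat J\).

\begin{definition}
A \emph{word} consists of vertices \(v_0,\dotsc,v_{2m}\), edges \(e_0,\dotsc,e_{2m+1}\) and positive integers \(n_1,\dotsc,n_{2m}\), where \(m\ge0\). We require that \(e_k\) and \(e_{k+1}\) are the two edges at \(v_k\), and that \(v_k=v_{k-1}\) if and only if \(n_k\) is even. The word is \emph{closed} if \(m\ge1\) and \((v_{2m},e_{2m})=(v_0,e_0)\). A closed word is \emph{primitive} if it is not a repetition of a shorter closed word.
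\end{definition}

Any vertex \(v_0\), any edge \(e_0\) at \(v_0\) and any sequence \(n_1,\dotsc,n_{2m}\) determine a unique word. We call the positions \(0,\dotsc,2m\) \emph{nodes}. Even nodes are \emph{generators} and odd nodes are \emph{relations}. The \emph{letter} \(n_k\) joins the nodes \(k-1\) and \(k\) along the edge \(e_k\). Words can be reversed, and closed words can be rotated by an even number of steps.

The \emph{string module} \(N(w)\) of a word \(w\) has generators \(g_k\in N(w)(v_k)\) for even~\(k\), and the relations
\begin{equation}
\label{eq:relation}
\varpi_{e_k}^{n_k}g_{k-1}+\varpi_{e_{k+1}}^{n_{k+1}}g_{k+1}=0\qquad\text{for odd }k.
\end{equation}
Now let \(w\) be closed and primitive. Let \(f\in\kappa[x]\) be a power of a monic irreducible polynomial other than \(x\), of degree \(d\ge1\). Lift its companion matrix to \(C_f\in\GL_d(O)\). The \emph{band module} \(N(w,f)\) is defined by~\eqref{eq:relation}, where each \(g_k\) is now a column of \(d\) generators and \(g_{2m}=C_fg_0\).

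\begin{theorem}
\label{the:strings}
Choose one word in each class under reversal, and one primitive closed word in each class under reversal and rotation. The resulting string and band modules are exact, indecomposable and pairwise non-isomorphic. Every finitely generated exact \(\hL\)-module is a finite direct sum of them, with unique multiplicities. String modules are infinite, and \(N(w,f)\) has length \(\deg(f)\cdot\sum_kn_k\).
\end{theorem}

\subsection{Proof of Theorem~\ref{the:strings}}

The first step is the \(p\)-adic form of an observation of K\"ohler.

\begin{lemma}
\label{lem:pd}
A finitely generated \(\hL\)-module \(N\) is exact if and only if it has projective dimension at most~\(1\).
\end{lemma}

\begin{proof}
The right ideal \(\hat J\) is the direct sum of the right ideals \(a_e\hL\) and \(b_e\hL\). The kernel of left multiplication by \(a_e\) on \(1_e\hL\) is \(1_e\hL\cap\hat\Omega_{e-1}=a_{e-1}\hL\). So the forward maps give a periodic projective resolution of \(a_e\hL\), and \(\Tor_1(a_e\hL,N)\) is the homology of the forward complex of \(N\) at \(e-1\). The same holds for the backward maps. Hence \(N\) is exact if and only if \(\Tor_2(\hL/\hat J,N)=\Tor_1(\hat J,N)\) vanishes. This says that the minimal projective resolution of \(N\) has length at most~\(1\).
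\end{proof}

By a \emph{resolution} we now mean an injective map \(\partial\colon P^1\to P^0\) of finitely generated projective \(\hL\)-modules with image in \(\hat JP^0\). Morphisms of resolutions are chain maps. The cokernel functor from resolutions to finitely generated exact modules is full and essentially surjective, and it reflects isomorphisms. For such a module \(N\), let \(\bar N_e\) be \(\hat\Omega_e\otimes_{\hL}N\) modulo its \(p\)-power torsion.

A \emph{net} consists of finite-dimensional \(\kappa\)-vector spaces \(V^0_i,V^1_i\) for \(i\in\Z/6\), with the following structure for each edge \(e\) at \(i\):
\begin{itemize}
\item a finite increasing filtration of \(V_i^0\), with graded pieces \(\gr_{e,n}V^0_i\) for \(1\le n\le\infty\);
\item a finite decreasing filtration of \(V_i^1\), with graded pieces \(\gr_{e,n}V^1_i\) for \(1\le n<\infty\);
\item isomorphisms \(\gr_{e,n}V^1_i\to\gr_{e,n}V^0_j\) for \(n<\infty\), where \(j=i\) if \(n\) is even and \(j\) is the other vertex of \(e\) if \(n\) is odd.
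\end{itemize}
We call \(n\) the \emph{level}. Morphisms of nets are linear maps that preserve the filtrations and commute with the isomorphisms.

\begin{lemma}
\label{lem:net}
There is an additive functor from resolutions to nets with \(V^k_i=(P^k/\hat JP^k)(i)\). It is full and essentially surjective, and it reflects isomorphisms. The pieces of level \(\infty\) for the edge \(e\) form \(\bar N_e/\varpi_e\bar N_e\), where \(N=\coker\partial\). When a morphism of nets is lifted, the maps \(\bar N_e\to\bar N'_e\) may be prescribed to be any lifts of the given maps of level~\(\infty\).
\end{lemma}

\begin{proof}
Let \(P^k_e=\hat\Omega_e\otimes_{\hL}P^k\). Then \(P^k_e/\varpi_eP^k_e=V^k_e\oplus V^k_{e+1}\). By the definition of \(\Lambda\), the module \(P^k\) consists of those elements of \(\bigoplus_eP^k_e\) whose two images in each \(V^k_i\) agree. So a family of \(\hat\Omega_e\)-linear maps \(P^k_e\to P'^k_e\) comes from a \(\hL\)-linear map if and only if the two maps induced on each \(V^k_i\) agree.

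Fix \(e\) and write \(\varpi=\varpi_e\). The induced map \(\partial_e\colon P^1_e\to P^0_e\) is injective because \(\partial[1/p]\) is. It is a map of graded free modules over the discrete valuation ring \(\hat R_e[\varpi]\). So it has a Smith normal form: there are homogeneous bases \((x_l)_{l\le r}\) and \((y_l)_{l\le s}\) with \(\partial_ex_l=\varpi^{n_l}y_l\) and \(1\le n_l<\infty\) for \(l\le r\). Put \(n_l=\infty\) for \(l>r\). Give \(x_l\) and \(y_l\) the level \(n_l\), and let the isomorphisms map \(x_l\) to \(y_l\). This defines a net. It is functorial because the filtrations are the images of \(\partial_e^{-1}(\varpi^nP^0_e)\) and of \(\{y:\varpi^ny\in\partial_eP^1_e\}\), and the isomorphisms are induced by \(\varpi^{-n}\partial_e\). The \(y_l\) of level \(\infty\) form a basis of \(\bar N_e\).

Given a net, choose adapted bases for each edge, lift them, and define \(\partial_e\) by the formula above. Then \(\bigoplus\partial_e\) maps \(P^1\) injectively into \(\bigoplus\varpi_eP^0_e=\hat JP^0\). So the functor is essentially surjective. It reflects isomorphisms by Nakayama's Lemma.

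For fullness, we lift a morphism of nets one edge at a time. In Smith bases, matrices \(f^0,f^1\) form a chain map if and only if
\[
\varpi^{n_l}f^0_{l'l}=\varpi^{n'_{l'}}f^1_{l'l}\qquad\text{whenever }n_l<\infty,
\]
where the right-hand side is \(0\) if \(n'_{l'}=\infty\). Let \(n_l<\infty\). If \(n_l=n'_{l'}\), the two prescribed residues are equal, and we choose equal lifts. If \(n_l<n'_{l'}\), the prescribed residue of \(f^0_{l'l}\) is zero, so we may lift \(f^1_{l'l}\) and solve for \(f^0_{l'l}\). If \(n_l>n'_{l'}\), we exchange these roles. The entries with \(n_l=\infty\) may be lifted freely, and those with \(n_l=n'_{l'}=\infty\) form the matrix of \(\bar N_e\to\bar N'_e\).
\end{proof}

So isomorphism classes of finitely generated exact modules correspond to those of nets, compatibly with direct sums. To classify nets, we bound the finite levels and encode each filtration of each space \(V\) as
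\[
0=X_0\to X_1\to\dotsb\to X_r=V,\qquad X_j\to Z_j=X_j/X_{j-1},
\]
with \(r\ge2\). We identify two quotients \(Z_j\) whenever the net gives an isomorphism between them. The result is a representation of a finite acyclic quiver with the zero relations \(X_{j-1}\to X_j\to Z_j\). At most two arrows enter and at most two leave each vertex. Each arrow has at most one non-zero continuation on either side. So this quiver defines a finite-dimensional string algebra. By \cite[\S3]{BR}, its indecomposable modules are, without repetition, the string modules and the band modules. Here strings are taken up to reversal, and primitive bands up to reversal and rotation, together with an indecomposable finite-dimensional \(\kappa[x^{\pm1}]\)-module.

Nets are the representations for which all sequences \(0\to X_{j-1}\to X_j\to Z_j\to0\) are exact. This condition passes to direct summands. For a string or band, it says that the underlying walk is a concatenation of segments
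\[
Z_j\leftarrow X_j\to\dotsb\to V\leftarrow\dotsb\leftarrow X'_{j'}\to Z'_{j'},
\]
where the two halves belong to the two filtrations of \(V\), and that the walk can stop only at a quotient of level \(\infty\). A segment is thus a basis vector of some \(V^0_i\) or \(V^1_i\), with a level for each of the two edges at \(i\). Consecutive segments share an edge and a finite level. These are exactly the rules for the nodes and letters of a word.

The presentation~\eqref{eq:relation} is already in Smith normal form on each edge. So it is a resolution, and its net is the string or band just described. This proves the classification, and the multiplicities are unique by the Krull--Schmidt Theorem. A string has basis vectors of level \(\infty\), so its module is infinite. For a band, \(P^1\) and \(P^0\) have the same colength in \(\bigoplus_eP^1_e\) and \(\bigoplus_eP^0_e\). So the length of \(\coker\partial\) is the sum of the lengths of the modules \(\coker\partial_e\), which is \(\deg(f)\sum_kn_k\). \qed

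\subsection{Automorphisms}

Let \(N\) be a finite direct sum of string and band modules. Each string summand has two \emph{ends} \(\eps\) and \(\bar\eps\), one for each direction in which its word may be read. Read the word from \(\eps\), and let
\[
v(\eps)=v_0,\qquad e(\eps)=e_0,\qquad g_\eps=g_0,\qquad q(\eps)=[n_1;n_2,\dotsc,n_{2m}].
\]
Here \(q(\eps)\) is a continued fraction, and \(q(\eps)=\infty\) if \(m=0\). A continued fraction of even length is determined by its value.

Let \(E_e\) be the set of ends with \(e(\eps)=e\). For \(\eps,\eps'\in E_e\), write \(\eps'<\eps\) if either \(v(\eps')=e+1\) and \(v(\eps)=e\), or \(v(\eps')=v(\eps)\) and \(q(\eps')<q(\eps)\). Write \(\eps'\sim\eps\) if \(v\) and \(q\) agree, that is, if the two words read from these ends are equal.

The \(g_\eps\) for \(\eps\in E_e\) form a basis of \(\bar N_e\) over \(\hat R_e[\varpi_e]\). Hence \(\bar N_e(e)\) has an \(\hat R_e\)-basis \((u_\eps)\), where \(u_\eps=g_\eps\) if \(v(\eps)=e\), and \(u_\eps=\varpi_eg_\eps\) otherwise. An endomorphism of \(N\) acts by \(u_\eps\mapsto\sum_{\eps'}\gamma_{\eps'\eps}u_{\eps'}\).

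\begin{definition}
\label{def:Gamma}
Let \(\Gamma(N)\subseteq\prod_e\GL(\hat R_e^{E_e})\) consist of those \(\gamma\) for which
\begin{enumerate}
\item \(\gamma_{\eps'\eps}\) has residue \(0\) in \(\kappa\) if \(\eps<\eps'\);
\item \(\gamma_{\eps'\eps}\) and \(\gamma_{\bar\eps'\bar\eps}\) have the same residue in \(\kappa\) if \(\eps\sim\eps'\).
\end{enumerate}
\end{definition}

\begin{proposition}
\label{pro:Gamma}
The image of \(\Aut(N)\) in \(\prod_e\GL(\hat R_e^{E_e})\) is \(\Gamma(N)\).
\end{proposition}

\begin{proof}
A surjection of finite \(O\)-algebras is surjective on units. So it suffices to show that the image of \(\End(N)\) is the ring of all matrices with (1) and (2). The endomorphisms of \(\bar N_e\) are the matrices that satisfy (1) for ends with different vertices. The residues of the entries with \(v(\eps)=v(\eps')\) give the induced map of level~\(\infty\). By Lemma~\ref{lem:net}, it remains to find the maps of level \(\infty\) that come from morphisms of nets. Bands do not contribute.

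A morphism between the nets of two strings has a coefficient \(c(z',z)\) for each pair of nodes of the same kind at the same vertex. Let \(z\) and \(z'\) have the levels \(n\) and \(n'\) along one of the two edges there. If \(n=n'<\infty\), then \(c(z',z)\) must equal the coefficient of the two neighbours along this edge. If \(n'>n\) and the nodes are generators, or if \(n'<n\) and they are relations, then \(c(z',z)\) must vanish. There are no other conditions. So the pairs of nodes fall into disjoint chains with one coefficient each.

The chain that starts at a pair of ends \((\eps',\eps)\) runs along both words as long as they agree. If they agree throughout, it ends at \((\bar\eps',\bar\eps)\), and its coefficient is free. This gives~(2). Otherwise let \(j\) be the first index with \(n'_j\ne n_j\), where the letter after the last one counts as \(\infty\). Then the chain contains no second pair of ends. Its coefficient is free if \((-1)^j(n'_j-n_j)>0\), and zero otherwise. This inequality is equivalent to \(q(\eps')<q(\eps)\), which gives~(1).
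\end{proof}

\section{Gluing in the uniquely divisible part}
\label{sec:gluing}

We now state and prove the main theorem. Let \(O=\Z_p\), so that \(Q_e\) is \(\Q_p\) or \(\Q_p(\vartheta)\). Let \(U\) be the UHF algebra of type \(p^\infty\), and complete its unit map to an exact triangle \(\C\to U\to L\to\Sigma\C\). Thus \(\K_0(L)=\Z[1/p]/\Z\) and \(\K_1(L)=0\).

\begin{definition}
\label{def:datum}
A \emph{gluing datum} \((N,W,\varphi)\) consists of
\begin{enumerate}
\item a finite direct sum \(N\) of string and band modules from the list in Theorem~\ref{the:strings};
\item a countable \(R_e[1/p]\)-module \(W_e\) for each edge \(e\);
\item an \(R_e\)-linear map \(\varphi_\eps\colon W_e\to Q_e\) for each edge \(e\) and each \(\eps\in E_e\).
\end{enumerate}
Two data are \emph{equivalent} if \(N=N'\) and there are isomorphisms \(h_e\colon W_e\to W'_e\) and \(\gamma\in\Gamma(N)\) with \(\varphi_\eps=\sum_{\eps'\in E_e}\gamma_{\eps'\eps}\,\varphi'_{\eps'}\circ h_e\) for all \(e\) and all \(\eps\in E_e\).
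\end{definition}

We call a datum \emph{finite at \(e\)} if \(W_e\) is finitely generated and the maps \(\varphi_\eps\) induce an isomorphism \(W_e\otimes_\Z\Q_p\to Q_e^{E_e}\).

\begin{theorem}
\label{the:main}
The \(\KK^G\)-equivalence classes of objects \(A\in\Boot^G\) with finite \(\K_*(A;\Z/p)\) are in bijection with the equivalence classes of gluing data. The datum of \(A\) has
\[
N\cong\Hom(F(A\otimes L),\Q_p/\Z_p),\qquad W\cong F(A)[1/p].
\]
The group \(\K_*(A)\) is finitely generated if and only if the datum is finite at \(0,2,3,5\). Both \(\K_*(A)\) and \(\K_*(A\rtimes G)\) are finitely generated if and only if it is finite at all edges.
\end{theorem}

The proof uses the exact triangle
\begin{equation}
\label{eq:triangle}
A\to A\otimes U\to A\otimes L\to\Sigma A.
\end{equation}
It gives a module map \(\delta\colon W\to T\), where \(W=F(A\otimes U)=F(A)[1/p]\) and \(T=F(A\otimes L)\). The module \(T\) is exact and \(p\)-primary. Recall that a \(p\)-primary Abelian group is Artinian if and only if it has only finitely many elements of order \(p\). Pontryagin duality identifies the exact modules that are Artinian \(p\)-primary groups with the duals of the finitely generated exact \(\hL\)-modules.

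\begin{lemma}
\label{lem:artinian}
The group \(\K_*(A;\Z/p)\) is finite if and only if \(T\) is Artinian.
\end{lemma}

\begin{proof}
The group \(\K_*(A;\Z/p)\) is an extension of the kernel of multiplication by \(p\) on \(\K_*(A\otimes L)=T(0)\oplus T(3)\) by its cokernel. So it is finite if and only if \(T(0)\) and \(T(3)\) are Artinian. Assume this. By exactness, the kernels of \(a_1\) on \(T(1)\) and of \(b_1\) on \(T(2)\) are quotients of \(T(0)\) and \(T(3)\). So each power of \(b_1a_1\) has Artinian kernel on \(T(1)\). Some such power lies in \(p\Lambda\). Hence \(T(1)\) has finitely many elements of order \(p\) and is Artinian. The same applies to \(T(4)\). Then \(T(2)\) and \(T(5)\) are Artinian by exactness.
\end{proof}

\begin{lemma}
\label{lem:triples}
The map \(A\mapsto(W,T,\delta)\) is a bijection from the classes of objects in Theorem~\textup{\ref{the:main}} to the isomorphism classes of triples consisting of a countable \(\Lambda[1/p]\)-module~\(W\), an Artinian \(p\)-primary exact module \(T\), and a module map \(\delta\colon W\to T\).
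\end{lemma}

\begin{proof}
Take any such \(W\) and \(T\), and realise them by \(A_W,A_T\in\Boot^G\). Write \(T=\Hom_{\Z_p}(N,\Q_p/\Z_p)\). The module \(W\otimes\Z_p\) is flat over \(\hL\) because it is a module over the semisimple ring \(\hL[1/p]\). Since \(\Q_p/\Z_p\) is an injective \(\Z_p\)-module,
\[
\Ext^1_\Lambda(W,T)\cong\Ext^1_{\hL}(W\otimes\Z_p,T)\cong\Hom_{\Z_p}\bigl(\Tor_1^{\hL}(N,W\otimes\Z_p),\Q_p/\Z_p\bigr)=0.
\]
This also holds with \(W\) suspended. So Theorem~\ref{the:UCT} gives
\begin{equation}
\label{eq:no_ext}
\KK^G_0(A_W,A_T)\cong\Hom_\Lambda(W,T).
\end{equation}

Suppose that \(A\) and \(A'\) have isomorphic triples. Lift the two module isomorphisms to equivalences \(A\otimes U\to A'\otimes U\) and \(A\otimes L\to A'\otimes L\). By~\eqref{eq:no_ext}, they commute with the middle arrows in~\eqref{eq:triangle}. Hence \(A\) and \(A'\) are equivalent.

Given a triple, lift \(\delta\) and complete the lift to an exact triangle \(A\to A_W\to A_T\to\Sigma A\). The groups \(\Hom\) and \(\Ext^1\) from a \(p\)-primary module to \(W\) vanish. So \(\KK^G_*(A\otimes L,A_W)=0\), and \(A\to A_W\) factors through \(A\otimes U\). The arrow \(A\otimes U\to A_W\) is invertible because \(F(A)\to W\) has \(p\)-primary kernel and cokernel. So our triangle is isomorphic to~\eqref{eq:triangle}, and \(A\) realises the given triple.
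\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
Theorem~\ref{the:strings} lists the possible duals \(N\) of \(T\). Since \(p\) is invertible on \(W\), a map \(\delta\colon W\to T\) lifts uniquely to a map
\[
W\to\varprojlim\bigl(\dotsb\xrightarrow{p}T\xrightarrow{p}T\bigr)=\Hom_{\Z_p}(N,\Q_p).
\]
The target is a \(\Lambda[1/p]\)-module. Its component at the edge \(e\) is
\[
\Hom_{\Z_p}(\bar N_e(e),\Q_p)\cong\Hom_{\hat R_e}(\bar N_e(e),Q_e)\cong Q_e^{E_e},
\]
where we use the trace form of \(Q_e\) and the basis \((u_\eps)\). Thus \(\delta\) is equivalent to a family \((\varphi_\eps)\). By Proposition~\ref{pro:Gamma}, the automorphisms of \(T\) change this family exactly as in Definition~\ref{def:datum}. Now Lemma~\ref{lem:triples} gives the bijection.

If \(K=\K_*(A)\) is finitely generated, then \(T(0)\oplus T(3)\) contains \(K\otimes\Z[1/p]/\Z\) with finite index. So the lift of \(\delta\) at the vertices \(0\) and \(3\) is the canonical map \(K[1/p]\to K\otimes\Q_p\). This shows that the datum is finite at the four edges \(0,2,3,5\) that meet these vertices. Conversely, assume this finiteness, and let \(i\in\{0,3\}\). Then \(W(i)\) is the sum of a finite group and some \(\Z[1/p]^r\), and a basis of the latter maps to a basis of \(\Hom(N(i),\Q_p)\). So \(\delta\) has finite cokernel at \(i\). Its kernel at \(i\) is the preimage of the lattice \(\Hom(N(i),\Z_p)\), which is finitely generated. By~\eqref{eq:triangle}, \(\K_*(A)\) is finitely generated. The same argument at the vertices \(1\) and \(4\) treats \(\K_*(A\rtimes G)\).
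\end{proof}

\section{Finitely generated invariants}
\label{sec:fg}

If the datum is finite at all edges, the functionals can be normalised almost completely. Call \(N\) \emph{exceptional} if \(E_0\cup E_3\) is non-empty and contains both ends of each string that has an end in it.

\begin{theorem}
\label{the:fg}
The objects \(A\in\Boot^G\) with finitely generated \(\K_*(A)\) and \(\K_*(A\rtimes G)\) are classified up to \(\KK^G\)-equivalence by the following invariants, which may be prescribed arbitrarily:
\begin{enumerate}
\item the multiplicities of the strings and bands in \(N\);
\item the six finite torsion submodules of the \(R_e[1/p]\)-modules \(W_e\);
\item for each \(e\in\{1,2,4,5\}\) with \(E_e\ne\emptyset\), the Steinitz class of \(W_e\) in the class group of \(\Z[\vartheta]\);
\item if \(N\) is exceptional, the class of \(\det(\varphi_\eps)_{\eps\in E_0}\big/\det(\varphi_\eps)_{\eps\in E_3}\) in
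\[
\Q_p^\times\big/\pm p^\Z(1+p\Z_p)\cong\F_p^\times/\{\pm1\}.
\]
\end{enumerate}
The determinants are taken in \(\Z[1/p]\)-bases of \(W_0\) and \(W_3\) modulo torsion.
\end{theorem}

\begin{proof}
By Theorem~\ref{the:main}, \(W_e\) is the sum of a finite module and a projective module of rank \(d_e=|E_e|\). The rings \(R_e[1/p]\) and \(R_e\) have the same class group because \(\pi_e\) generates the only prime above \(p\). So (1)--(3) describe the possible pairs \((N,W)\). Fix such a pair. The possible \(\varphi\) form a torsor under \(\prod_e\GL_{d_e}(Q_e)\), and we must find the double cosets for \(\Gamma(N)\) and \(\prod_e\Aut(W_e)\).

Write the projective part of \(W_e\) as a sum of ideals. Every non-zero fractional ideal of \(R_e[1/p]\) is dense in \(Q_e\). So the elementary automorphisms of \(W_e\) generate a dense subgroup of \(\mathrm{SL}_{d_e}(Q_e)\). The group \(\Gamma(N)\) is open. Hence the determinant identifies the set of double cosets with the quotient of \(\prod_{d_e>0}Q_e^\times\) by \(\det\Gamma(N)\) and \(\prod_{d_e>0}R_e[1/p]^\times\).

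Now \(\det\Gamma(N)\) contains each group \(1+\pi_e\hat R_e\) with \(d_e>0\), and \(\pi_e\) is a unit in \(R_e[1/p]\). So we get a quotient of \(\prod_{d_e>0}\F_p^\times\). The unit \((1-\vartheta^j)/(1-\vartheta)\) has residue~\(j\), so the factors with \(e\ne0,3\) disappear. For \(e=0,3\), a factor \(\F_p^\times/\{\pm1\}\) remains.

By Definition~\ref{def:Gamma}, the residues of \(\det\Gamma(N)\) are generated by the elements that have a common entry \(\lambda\in\F_p^\times\) at the two edges where some string ends, and the entry \(1\) elsewhere. Consecutive edges in a word are adjacent, so \(e_0\) and \(e_{2m+1}\) have opposite parity. Thus a string with both ends in \(E_0\cup E_3\) has one end in each set, and it contributes the diagonal subgroup of the two remaining factors. A string with exactly one end in \(E_0\cup E_3\) kills the factor of that end. So the quotient is trivial unless \(N\) is exceptional, and in that case it is detected by~(4).
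\end{proof}

\section{Actions on Cuntz algebras}
\label{sec:Cuntz}

We first find the modules \(N\) that belong to cyclic K-theory. Let \(k\ge1\) and \(c\in\{1,\dotsc,p-1\}\). Define \(\hL\)-modules as follows.
\[
\begin{array}{lll}
\text{module}&\text{generators}&\text{relations}\\\hline
P&g\in N(1)&\text{none}\\
S_k&g\in N(1),\ h\in N(5)&\varpi_0^{2k-1}g+\varpi_5h=0\\
B_{k,\ell,c}&g\in N(1)&\varpi_0^{2k}g+c\varpi_1^{2\ell}g=0\\
B'_{k,\ell,c}&g\in N(0),\ h\in N(5)&\varpi_0^{2k-2}g+\varpi_5h=0,\quad\varpi_5g+c\varpi_4^{2\ell}h=0
\end{array}
\]
For \(B\) we require \(\ell\ge1\). For \(B'\) we require \(\ell\ge0\) and \((k,\ell)\ne(1,0)\). A zeroth power means \(1\), so that one generator can be eliminated if \(k=1\) or \(\ell=0\). The modules \(P\) and \(S_k\) are strings, and the others are bands. If \(p=2\), then \((R_e,\pi_e)=(\Z,2)\) for all \(e\), so the reflection \(i\mapsto-i\) of the hexagon is an automorphism of \(\Lambda\).

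\begin{lemma}
\label{lem:cyclic}
Let \(N\ne0\) be a finitely generated exact \(\hL\)-module such that \(N(3)=0\) and \(N(0)\) is a cyclic \(\Z_p\)-module. If \(p\) is odd, then \(N\) is exactly one of the modules above. Here \(P(0)\cong\Z_p\), and \(N(0)\cong\Z/p^k\) in the other cases. If \(p=2\), the list changes as follows: keep \(B'_{k,\ell,c}\) only for \(k\ge2\) and \((k,\ell)\ne(2,0)\), and then add the reflections of all the modules other than \(S_1\).
\end{lemma}

\begin{proof}
The elements \(\varpi_1\) and \(\varpi_4\) are killed by \(1_0\) and \(1_3\). So letters on the edges \(1\) and \(4\) do not affect \(N(0)\oplus N(3)\). Deleting them breaks the words of \(N\) into \emph{runs}, each lying on the vertices \(5,0,1\) or on \(2,3,4\). The module \(N(0)\oplus N(3)\) is the direct sum of the contributions of the runs. A non-closed run in a band counts \(\deg(f)\) times. By symmetry, it suffices to study runs on \(5,0,1\).

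The contribution of such a run is a module over the local ring \(R=1_0\hL1_0\cong\Z_p[G]\). Its maximal ideal \(\mm\) is generated by \(x=\varpi_0^21_0\) and \(z=\varpi_5^21_0\), and \(xz=0\). A node at the vertex \(1\) or \(5\) is always terminal in its run. Call a relation \emph{cancelling} if it lies at the vertex \(0\) and has an adjacent letter equal to \(1\). That letter leads to a terminal generator. Reduce the presentation modulo \(\mm\). This shows that the minimal number \(\mu\) of generators of the contribution is the number of generators of the run minus the number of cancelling relations.

If a non-closed run has \(t\) terminal relations, then it has \(1-t\) more generators than relations. Terminal relations are not cancelling. So \(\mu\ge1\), with equality if and only if all other relations are cancelling. A closed run lies at the vertex \(0\) and has \(\mu=m\deg(f)\). Hence our \(N\) has a single run, with \(\mu=1\). So \(N\) is a string with no deleted letter, or a band with \(\deg(f)=1\) and at most one deleted letter. A deleted letter joins two nodes at the same vertex, so it is an even number \(2\ell\). There are three cases.

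(a) The run is closed. Then \(N(0)=R/(x^a+cz^b)\) with \(a,b\ge1\). This has length \(a+b\).

(b) The run has no generator at the vertex \(0\). It may be a single generator, which gives \(R/(z)\) or \(R/(x)\). It may be a generator and a terminal relation at the same vertex, joined by a letter \(2k\). Or it has two generators at \(1\) and \(5\), joined through a cancelling relation by the letters \(2k-1\) and \(1\) in some order. The last two types give \(R/(z,x^k)\) or \(R/(x,z^k)\).

(c) The run has a generator \(g\) at the vertex \(0\). Along the edge \(0\), it ends at \(g\) (put \(a=\infty\)), or it continues with a letter \(2a-1\) and a terminal relation, or it continues with a letter \(2a-2\ge2\), a cancelling relation and a terminal generator. The same holds along the edge \(5\), with a parameter \(b\). Then \(N(0)=R/(x^a,z^b)\), where infinite powers are \(0\). If \(a=1\) or \(b=1\), there is a terminal relation. Then \(N\) is a band, and the other side is of the third type.

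A non-zero quotient \(R/I\) is a cyclic \(\Z_p\)-module if and only if \(I+pR=\mm\). The elements \(x,z\) form a basis of \(\mm/\mm^2\). If \(p\) is odd, then \(p\equiv x\bmod\mm^2\). So we need \(b=1\) in (a) and (c), which gives \(B'_{a+1,0,c}\) and \(B'_{a,\ell,c}\) with \(a\ge2\), respectively. In (b) we need \(z\in I\), which gives \(P\), \(B_{k,\ell,c}\), \(B'_{1,\ell,c}\) and \(S_k\). If \(p=2\), then \(p=x+z\). So we need exactly one of \(a,b\) to be \(1\) in (a) and (c), and there is no condition in (b). This gives the second list. Theorem~\ref{the:strings} shows that there are no repetitions.
\end{proof}

For \(A\in\Boot^G\), let \(Y_0=W_1\) and \(Y_1=W_4\). Thus \(Y_i\) is the \(\Z[\vartheta,1/p]\)-module obtained from \(\K_i(A\rtimes G)\) by inverting \(1-t\), where \(t\) generates the dual action. A \emph{marking} of a \(\Z[\vartheta,1/p]\)-module \(Y\) is a subspace of dimension at most \(1\) in the \(\Q_p(\vartheta)\)-vector space \(\Hom_{\Z[\vartheta]}(Y,\Q_p(\vartheta))\).

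\begin{theorem}
\label{the:Cuntz}
The outer actions in \(\Boot^G\) on stabilised Cuntz algebras are classified up to cocycle conjugacy by the isomorphism classes of the following data. In each case, \(Y_0\) and \(Y_1\) are arbitrary countable \(\Z[\vartheta,1/p]\)-modules.
\begin{enumerate}
\item For \(\mathcal O_\infty\), the data are \(Y_0\), \(Y_1\) and a marking of \(Y_0\). If \(p=2\), there is a second family, where the generator acts by \(-1\) on \(\K_0\) and \(Y_1\) is marked instead.
\item For \(\mathcal O_{n+1}\) with \(n=p^km\) and \(p\nmid m\), the data are \(Y_0\), \(Y_1\) and an element \(s\in(\Z/m)^\times\) with \(s^p=1\). If \(k\ge1\), they also include either one of the bands with parameter \(k\) in Lemma~\textup{\ref{lem:cyclic}}, or one of the strings with parameter \(k\) together with markings of both \(Y_0\) and \(Y_1\).
\end{enumerate}
\end{theorem}

\begin{proof}
We must select the gluing data with \(\K_1(A)=0\) and with \(\K_0(A)\cong\Z\) or \(\Z/n\). A finitely generated graded group \(\K_*(A)\) is determined by \(\K_*(A)[1/p]=W(0)\oplus W(3)\) and \(\K_*(A\otimes L)=T(0)\oplus T(3)\). The modules \(W_1\) and \(W_4\) and the functionals on them play no role in this.

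For \(\K_0(A)=\Z/n\), the conditions are that \(W(3)=0\), that \(W(0)\cong\Z/m\) with some action \(s\) of the generator, that \(N(0)=0\) and that \(N(3)\cong\Z/p^k\). So \(N=0\) if \(k=0\). Otherwise \(N\) is a module from Lemma~\ref{lem:cyclic}, rotated by three steps. A band has no ends. The string \(S_k\), and its reflection if \(p=2\), has one end in \(E_1\) and one in \(E_4\). The group \(\Gamma(N)\) can multiply either functional by any element of \(1+\pi_e\hat R_e\) while fixing the other one. Together with the scalar automorphisms of \(W_e\), this gives all of \(Q_e^\times\), as in the proof of Theorem~\ref{the:fg}. So exactly the two spans of the functionals remain.

For \(\K_0(A)=\Z\), we need \(N(0)\cong\Z_p\) and \(N(3)=0\). So \(N=P\), or its reflection if \(p=2\). The ends of \(P\) lie in \(E_0\) and \(E_1\). The remaining conditions are that \(W_2=W_3=W_5=0\) and that \(W_0\cong\Z[1/p]\) with a non-zero functional. We normalise this functional using \(\Gamma(N)\) and powers of \(p\). As before, only the span of the functional on \(W_1\) remains. The reflection of \(P\) has its ends in \(E_5\) and \(E_4\), and it is treated in the same way.
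\end{proof}

In the families listed in \cite[Theorem~9.1]{M}, each \(Y_i\) is \(0\) or \(\Z[\vartheta,1/p]\). The marked modules above account for all extensions of these families, split or not.

\section{Other finite groups}
\label{sec:groups}

\subsection{Cyclic groups of square-free order}

Let \(G\) be cyclic of square-free order \(n\). For a prime \(q\), let \(C_q=\Z\times\Z[\vartheta_q]\times\Z[\vartheta_q]\), where \(\vartheta_q\) is a primitive \(q\)th root of unity. By Section~\ref{sec:ring}, \(\Kring_q[1/q]\) has a full even idempotent whose corner is \(C_q[1/q]\), in even degree, and all its graded modules are exact. We cut down by these idempotents in all tensor factors of \(\Kring_G\) whose prime is invertible. This has two consequences.

First, graded \(\Kring_G[1/n]\)-modules are equivalent to graded modules over \(C_G=\bigl(\bigotimes_{q\mid n}C_q\bigr)[1/n]\). This ring is a finite product of Dedekind rings, each of them a ring of cyclotomic integers with \(n\) inverted.

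Secondly, let \(p\mid n\). The ring \(\Z_p\otimes\bigotimes_{q\mid n,\,q\ne p}C_q\) is a finite product of unramified extensions \(O\) of \(\Z_p\). An exact \(\Kring_G\otimes\Z_p\)-module is equivalent to a family of exact modules over the rings \(\Lambda\otimes O\), one for each factor \(O\). A factor \(O\) and an edge \(e\) single out one factor of \(C_G\) and a parity, and \(Q_e\) is a completion of the fraction field of this factor. We use this to assign a component of a graded \(C_G\)-module to each end of a string.

\begin{theorem}
\label{the:cyclic}
Consider the objects \(A\in\Boot^G\) for which \(\K_*(A\rtimes H;\Z/p)\) is finite for all \(H\subseteq G\) and all \(p\mid n\). They are classified up to \(\KK^G\)-equivalence by the following data:
\begin{enumerate}
\item a finite direct sum \(N_{p,O}\) of string and band modules for each pair \((p,O)\);
\item a countable graded \(C_G\)-module \(W\);
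\item for each end \(\eps\) of each \(N_{p,O}\), a linear map from the assigned component of \(W\) to \(Q_{e(\eps)}\).
\end{enumerate}
The data are taken up to isomorphisms of \(W\) and the action of \(\prod_{p,O}\Gamma(N_{p,O})\).
\end{theorem}

\begin{proof}
Let \(U\) now be the UHF algebra of type \(n^\infty\), and define \(L\), \(W\) and \(T\) as before. Then \(T=\bigoplus_{p\mid n}T_p\) with \(p\)-primary exact modules \(T_p\). The object \(B_G\) contains all \(\Cont(G/H)\) as summands and is built from them by finitely many exact triangles. So the hypothesis on \(A\) says that each \(T_p\) is Artinian. Thus \(T_p\) is dual to a family \((N_{p,O})_O\) as in~(1). The groups \(\Hom\) and \(\Ext^1\) from \(W\) to \(T_p\) may be computed over \(\Kring_G\otimes\Z_p\), and hence over the rings \(\Lambda\otimes O\). There the computations in Section~\ref{sec:gluing} show that \(\Ext^1\) vanishes and that \(\Hom\) consists of the families in~(3). The rest of the proof of Lemma~\ref{lem:triples} uses only Theorem~\ref{the:UCT}. Proposition~\ref{pro:Gamma} describes the effect of \(\Aut(T)\).
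\end{proof}

\subsection{The number of actions}

Let \(G\) be any finite group. Define the \emph{size} of \(A\in\Boot^G\) as
\[
|A|=\prod_{H\subseteq G}|\K_*(A\rtimes H)|,
\]
and call \(A\) \emph{finite} if its size is finite. Size is multiplicative on direct sums. Only the zero object has size \(1\), because the objects \(\Cont(G/H)\) generate \(\Boot^G\) \cite[Corollary~3.3]{MN1}. Restriction does not increase the size. We use the adjunctions between induction and restriction and the Mackey formula in \(\KK^G\), for which see~\cite{DA}. The Mackey formula gives \(|\Ind_H^GX|\le|X|^{c}\), with \(c\) depending only on \(G\). Let \(a_G(n)\) be the number of \(\KK^G\)-equivalence classes in \(\Boot^G\) of size at most \(n\).

\begin{theorem}
\label{the:growth}
If \(|G|\) is square-free, there is \(C>0\) with \(a_G(n)\le n^C\) for all \(n\ge2\). If not, there is \(c>0\) with \(a_G(n)\ge n^{c\log n}\) for all large \(n\).
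\end{theorem}

\begin{lemma}
\label{lem:Brauer}
Let \(|G|\) be square-free. Every object \(A\) of \(\KK^G\) is a direct summand of \(\bigoplus_H\Ind_H^G\Res_HA\), where \(H\) runs through the cyclic subgroups. The finite objects of \(\Boot^G\) have finite morphism groups and satisfy the Krull--Schmidt Theorem.
\end{lemma}

\begin{proof}
Nilpotent groups of square-free order are cyclic. So Brauer's Induction Theorem writes \(1\in R(G)=\KK^G_0(\C,\C)\) as a sum of characters induced from cyclic subgroups \(H\). Each of these factors through \(\Cont(G/H)\). Hence \(\C\) is a summand of \(\bigoplus_H\Cont(G/H)\), and tensoring with \(A\) gives the first claim. It follows that \(\KK^G_*(A,A')\) is a summand of \(\bigoplus_H\KK^H_*(A,A')\). For finite \(A\) and \(A'\), this is finite by Theorem~\ref{the:UCT}. Since idempotents split in \(\Boot^G\), the Krull--Schmidt Theorem follows.
\end{proof}

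\begin{proof}[Proof of Theorem~\textup{\ref{the:growth}}]
First let \(G\) be cyclic of square-free order. The order of \(F(A)\) is at most a fixed power of \(|A|\). So it suffices to count finite exact modules. Such a module is given by finite modules over finitely many cyclotomic Dedekind rings, and by sums of band modules over finitely many rings \(\Lambda\otimes O\). It suffices to find a polynomial bound for each of these rings.

The finite modules over the ring of integers of a number field are counted, by their order, by the Dirichlet series \(\prod_{j\ge1}\zeta(js)\), where \(\zeta\) is the Dedekind zeta function. This converges for \(s>1\), which gives a polynomial bound. There are at most \(12\cdot2^l\) words with \(\sum n_k=l\), and at most \(|\kappa|^d\) monic polynomials of degree \(d\). By Theorem~\ref{the:strings}, there are thus at most \(C_1^l\) band modules of length \(l\), for some constant \(C_1\). So there are at most \((2C_1)^l\) sums of band modules of total length \(l\). These have order \(|\kappa|^l\), and we get a polynomial bound again.

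Now let \(G\) be any group of square-free order, and let \(|A|\le n\). By Lemma~\ref{lem:Brauer}, \(A\) is a summand of \(A'=\bigoplus_H\Ind_H^G\Res_HA\). There are at most \(\prod_Ha_H(n)\) possibilities for \(A'\), and \(|A'|\le n^{C_2}\). The object \(A'\) is a sum of at most \(\log_2|A'|\) indecomposables, so it has at most \(|A'|\) summands up to isomorphism. Hence \(a_G(n)\le n^{C_2}\prod_Ha_H(n)\), which proves the upper bound.

If \(|G|\) is not square-free, then \(G\) has a subgroup \(H\) of order \(p^2\) for some prime~\(p\). Let \(\mm\) be the maximal ideal of \(\Z_p[H]\). If \(H=(\Z/p)^2\), then \(\Z_p[H]\) is the quotient of \(\Z_p[[u,v]]\) by two elements of \((p,u,v)^2\), and we put \(j=1\). If \(H=\Z/p^2\), it is the quotient of \(\Z_p[[u]]\) by \((1+u)^{p^2}-1\in(p,u)^3\), and we put \(j=2\). In both cases, \(\mm^j/\mm^{j+1}\) has dimension \(3\) over \(\F_p\).

Take an \(r\times r\)-matrix over \(\mm^j/\mm^{j+1}\), that is, a triple of matrices over \(\F_p\). Lift it to \(a\in\mathbb M_r(\Z[H])\), and let \(d=p^2r\). The determinant of \(a+p^3\lambda\) on \(\Z[H]^r\cong\Z^d\) is a polynomial in \(\lambda\) whose \(d\)th finite difference is \(p^{3d}d!\). So it has \(p\)-adic valuation at most \(4d\) for some integer \(\lambda\). Replacing \(a\) by \(a+p^3\lambda\) does not change its class modulo \(\mm^{j+1}\). We may thus assume that \(a\) is injective and that \(M_a=\coker(a)\otimes\Z_p\) has order at most \(p^{4d}\).

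The matrix \(a\) is a minimal projective resolution of \(M_a\) over \(\Z_p[H]\). So the module \(M_a\) determines the original triple up to simultaneous left and right multiplication by \(\GL_r(\F_p)\). Hence there are at least \(p^{3r^2}/p^{2r^2}=p^{r^2}\) non-isomorphic modules \(M_a\).

Since \(\KK^H_0(\Cont(H),\Cont(H))=\Z[H]\), we may view \(a\) as an endomorphism of \(\Cont(H)^r\). Let \(X_a\) be its cone, tensored with the object \(L\) of Section~\ref{sec:gluing}. For \(H'\subseteq H\), the group \(\K_*(X_a\rtimes H')\) is the \(p\)-primary part of the cokernel of \(a\) on \(\Z[H/H']^r\). This is a quotient of \(M_a\), and it equals \(M_a\) for trivial \(H'\). So \(A_a=\Ind_H^GX_a\) has size at most \(p^{C_3r}\), with \(C_3\) depending only on \(G\). The \(\Z[H]\)-module \(\K_*(A_a)=\Z[G]\otimes_{\Z[H]}M_a\) has length at most \(4|G|r\) and contains \(M_a\) as a summand. So each equivalence class of the \(A_a\) comes from at most \(2^{4|G|r}\) of the modules \(M_a\). Therefore
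\[
a_G(p^{C_3r})\ge p^{r^2}2^{-4|G|r}\qquad\text{for all }r\ge1,
\]
and the lower bound follows.
\end{proof}

\subsection{Non-cyclic groups of square-free order}

For any \(G\) of square-free order, the finite objects can be listed in terms of cyclic subgroups. The argument is the theory of vertices and sources of Green and Puig (see~\cite{Th}).

Call an indecomposable finite object \(X\in\Boot^H\) a \emph{source} if it is not a summand of an object induced from a finite object over a proper subgroup of \(H\). Then \(H\) is cyclic by Lemma~\ref{lem:Brauer}. So \(X\) is given by a band module, or by a quotient of one of the Dedekind rings above by a prime power. Let \(k_X\) be the finite residue field of \(\End(X)\). Let \(I_X\subseteq N_G(H)/H\) be the stabiliser of the isomorphism class of \(X\).

\begin{proposition}
\label{pro:Green}
Let \(|G|\) be square-free. Choose one pair \((H,X)\) in each conjugacy class of subgroups with a source. The indecomposable finite objects of \(\Boot^G\) are in bijection with the triples \((H,X,S)\), where \(S\) is a simple module over a certain crossed product of \(k_X\) by \(I_X\).
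\end{proposition}

\begin{proof}
Say that \(A\) \emph{belongs to} \((H,X)\) if \(A\) is a summand of \(\Ind_H^GX\) and \(X\) is a summand of \(\Res_HA\). Let \(A\) be indecomposable and finite. Choose \(H\) minimal such that \(A\) is a summand of an object induced from a finite object over \(H\). Then the counit \(\Ind_H^G\Res_HA\to A\) splits. So \(A\) is a summand of \(\Ind_H^GX\) for an indecomposable summand \(X\) of \(\Res_HA\), and \(X\) is a source by minimality. Suppose that \(A\) also belongs to \((H',X')\). By the Mackey formula, there is \(g\) such that \(H'\subseteq gHg^{-1}\) and \(X'\) is a summand of the restriction of \({}^gX\). By symmetry, \(|H|=|H'|\), so the two pairs are conjugate.

By the Mackey formula again, \(\Res_H\Ind_H^GX\) contains \(X\) with multiplicity \(|I_X|\), once as \({}^gX\) for each \(g\in I_X\). Restricting to \(H\) and reducing modulo the radical gives a ring homomorphism
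\[
\rho\colon\End(\Ind_H^GX)\to\mathbb M_{|I_X|}(k_X).
\]
The objects belonging to \((H,X)\) are the images of the primitive idempotents that are not killed by \(\rho\). Up to isomorphism, they correspond to the simple modules over the image of \(\rho\).

It remains to describe this image. Restricted morphisms commute with conjugation by \(N_G(H)\). So \(\rho\) kills an endomorphism if and only if its adjoint \(X\to\Res_H\Ind_H^GX\) lies in the radical. For each \(g\in I_X\), an isomorphism \({}^gX\cong X\) gives an automorphism \(u_g\) of \(\Ind_H^GX\), whose adjoint is an isomorphism onto the corresponding copy of \(X\). The \(u_g\) normalise \(\End(X)\), and they multiply as in \(I_X\) up to elements of \(\Aut(X)\). So the image of \(\rho\) is the crossed product \(\bigoplus_{g\in I_X}\rho(u_g)k_X\).
\end{proof}

\section{The role of the bootstrap class}
\label{sec:bootstrap}

Let \(G=\Z/p\) again, let \(U\) and \(L\) be as in Section~\ref{sec:gluing}, and write \(R(G)=\Z[t]/(t^p-1)\). The \(p\)-primary part of our classification needs no equivariant assumption.

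\begin{proposition}
\label{pro:torsion}
If the underlying \(\Cst\)-algebra of \(A\in\KK^G\) is in the bootstrap class, then \(A\otimes L\in\Boot^G\). So if \(\K_*(A;\Z/p)\) is also finite, then \(A\otimes L\) is classified by the strings and bands in \(N\).
\end{proposition}

\begin{proof}
The object \(A\otimes L\) is a homotopy colimit of the cones \(A_j\) of multiplication by \(p^j\) on \(A\). A power of \(p\) kills \(A_j\), and \((1-t)^p\in pR(G)\). So \(1-t\) is nilpotent on \(A_j\). Hence \(A_j\) lies in the thick subcategory generated by the cone of \(1-t\) on \(A_j\). Up to suspension, this cone is \(A_j\otimes\Cont(S^1)\), with \(G\) rotating the circle freely. It is built by exact triangles from \(A\otimes\Cont(G)\cong\Ind\Res A\), which lies in \(\Boot^G\).
\end{proof}

The uniquely divisible part behaves differently.

\begin{theorem}
\label{the:exotic}
There is a separable \(G\)-\(\Cst\)-algebra \(A\notin\Boot^G\) such that both \(A\) and \(A\rtimes G\) are \(\KK\)-equivalent to \(0\).
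\end{theorem}

\begin{proof}
Let \(\Pi\) be a torsion-free cocompact lattice in \(\mathrm{Sp}(2,1)\) that maps onto \(\Z/p\). A congruence subgroup of a cocompact arithmetic lattice, of level a high power of~\(p\), will do, because it is residually a finite \(p\)-group. This group has property~(T), and its non-trivial conjugacy classes are infinite. Identify \(G\) with the group of characters of \(\Pi\) that factor through \(\Z/p\). Let \(B=\Cst_r(\Pi)\) with the action \(\lambda_g\mapsto\chi(g)\lambda_g\) for \(\chi\in G\). Let \(B'\) be the same algebra with the inverse action.

For a separable \(G\)-\(\Cst\)-algebra \(A\), let \(\mathcal I(A)\) be the kernel of \(A\otimes_{\max}B'\to A\otimes_{\min}B'\), with the diagonal action. The functor \(\mathcal I\) is split exact, and it commutes with tensoring by nuclear \(G\)-\(\Cst\)-algebras. So \(\Psi(A)=\K^G_0(\mathcal I(A))\) is an \(R(G)\)-linear functor on \(\KK^G\) by the universal property~\cite{Tho}, and \(\Psi(B\otimes U)=\Psi(B)[1/p]\).

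Let \(\sigma\) be the representation of \(B\otimes_{\max}B'\) on \(\ell^2(\Pi)\) by left and right translations. It is equivariant if \(\chi\in G\) acts on \(\ell^2(\Pi)\) by multiplication with \(\chi\). Skandalis~\cite{Sk} proved that \(\sigma\) maps \(\mathcal I(B)\) into the compact operators. So we get an \(R(G)\)-linear map \(\sigma_*\colon\Psi(B)\to R(G)\). Let \(q\) be the image of the Kazhdan projection under \(g\mapsto\lambda_g\otimes\lambda_g\). It is \(G\)-invariant. It lies in \(\mathcal I(B)\) because \(\lambda\otimes\lambda\) has no non-zero invariant vector.

Let \(s\) be the equivariant automorphism of \(B\) given by a generator \(\chi\) of \(G\). Then \(\sigma((s^j\otimes1)q)\) projects onto the vectors that are fixed by the conjugation representation twisted by \(\chi^j\). The modulus of such a vector is constant on conjugacy classes, so the vector is supported at the identity. Hence this projection has range \(\C\delta_1\) for \(j=0\), and it is zero for \(0<j<p\). That is, \(\sigma_*[q]=1\) and \(\sigma_*(s^j[q])=0\) for \(0<j<p\).

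Since \(s^p=t^p=1\), there is an idempotent
\[
\eta=\bigl(1-\Phi(s)/p\bigr)\bigl(1-\Phi(t)/p\bigr)\in\KK^G_0(B\otimes U,B\otimes U).
\]
Let \(A\) be its image in \(\KK^G\). Forgetting the action sends \(t\) to \(1\). Taking the crossed product sends \(s\) to an inner automorphism, and hence to \(1\). So both functors kill \(\eta\), and \(A\) and \(A\rtimes G\) are \(\KK\)-equivalent to \(0\). In particular, \(F(A)=0\). On the other hand,
\[
\sigma_*(\eta[q])=(1-1/p)\bigl(1-\Phi(t)/p\bigr)\ne0\qquad\text{in }R(G)[1/p].
\]
So \(\Psi(A)\ne0\), and \(A\) is not \(\KK^G\)-equivalent to \(0\). By Theorem~\ref{the:UCT}, \(A\notin\Boot^G\).
\end{proof}

The functor \(\Psi\) vanishes on nuclear \(\Cst\)-algebras. So this method cannot decide whether such an action exists on \(\mathcal O_2\).

\end{document}
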